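\documentclass{amsart}
\usepackage{amssymb,amsmath}

\def\P{{\mathbb P}}
\def\A{{\mathbb A}}
\def\Z{{\mathbb Z}}
\def\F{{\mathbb F}}
\def\O{{\mathcal O}}
\def\eps{\varepsilon}
\def\gen{\operatorname{gen}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Existence of tame covers with large ramification indices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Osserman determined which tame ramification indices occur for self-maps of
the projective line in characteristic $p$, provided that there are only three
indices or that all of them are less than $p$. We give a system of
inequalities which is always necessary for existence. We prove it sufficient,
for any number of points, if at most three indices exceed $p$, or if no index
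exceeds $p^2+1$ (or $17$, when $p=2$). Both bounds are optimal for every $p$.
Beyond them the problem is arithmetic: we exhibit four indices, quadratic in
$p$, which occur if and only if a fixed elliptic curve over $\mathbb Q$ is
ordinary at $p$.
\end{abstract}
\maketitle

\section{Introduction}

Let $e_1,\dots,e_r$ be positive integers with $\sum_i(e_i-1)=2d-2$. In
characteristic $0$, they are the ramification indices of a rational function
exactly when none of them exceeds $d$. In characteristic $p$ there are further
obstructions, even if the $e_i$ are prime to $p$. Osserman \cite{os2} found
all of them in two cases: when $r=3$, and when every $e_i$ is less than $p$.

Later work has gone in two directions. For $r=4$, Bouw and Osserman \cite{bo}
counted the covers of degree $p$, and Bouw and Zapponi \cite{bz} treated
further families, some with one index greater than $p$. For arbitrary $r$,
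Wakabayashi \cite{wa2} used degeneration to enumerate dormant opers of higher
level on a general pointed curve; this bears on maps whose ramification points
are general. However, once an index exceeds $p$, there are covers which exist
only when the ramification points are in special position. The indices
$(4,2,2,2)$ in characteristic $3$ are an example \cite[Ex.\ 6.2]{os2}. Such
covers cannot be assembled from maps with three ramification points, and an
existence criterion has to account for them. In this paper we give such a
criterion, and we find the optimal bounds on the number and on the size of the
large indices under which it holds.

We work over an algebraically closed field $k$ of characteristic $p>0$. The
letter $q$ denotes a power $p^m$ with $m\geq1$. A vector $n\in\Z^r$ is called
odd or even according to the parity of $\sum_in_i$.

\begin{defn}
A {\bf type} is a tuple $e=(e_1,\dots,e_r)$ of positive integers prime to $p$,
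with $r\geq3$ and $\sum_i(e_i-1)=2d-2$ for some integer $d$. A {\bf map of
type $e$} is a separable map $f:\P^1\to\P^1$ with distinct points
$P_1,\dots,P_r$ of the source, such that $f$ has ramification index $e_i$ at
$P_i$ and is unramified elsewhere.
\end{defn}

Such a map has degree $d$. Its existence depends on $p$ but not on $k$.

\begin{defn}
A type $e$ is {\bf admissible} if for every $q$ we have
\begin{equation}\tag{$A_q$}
\sum_{i=1}^r\bigl(|e_i-qn_i|-1\bigr)\geq q-2\qquad\text{for all odd }n\in\Z^r.
\end{equation}
It is {\bf critical at $q$} if there is an odd $n\in\Z^r$ with
$$\sum_{i=1}^r\left\lfloor\frac{|e_i-pqn_i|}{q}\right\rfloor\leq p-2.$$
\end{defn}

Admissibility is a finite condition. To test $(A_q)$, one takes the integer
vector nearest to $e/q$, and if it is even, changes one coordinate by $1$. In
particular, for $q\geq2\max_ie_i$, condition $(A_q)$ says just that
$e_i\leq d$ for all $i$.

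We use the language of \cite{os2} for monodromy. Let $X^{\gen}$ be the
geometric generic curve of genus $0$ with $r$ marked points. A {\bf local
generating system} is a tuple of generators $(\gamma_1,\dots,\gamma_r)$ of the
tame fundamental group of the punctured curve, with product $1$, in which
$\gamma_i$ generates an inertia group at the $i$th point. A {\bf Hurwitz
factorization} of type $e$ is a tuple of cycles in $S_d$ of lengths
$e_1,\dots,e_r$, with product $1$, generating a transitive subgroup. The pure
braid group acts on tuples of both kinds. Finally, put
$$B_p=p^2+1\quad\text{for $p$ odd},\qquad B_2=17.$$

\begin{thm}\label{main}
Let $(\sigma_1,\dots,\sigma_r)$ be a Hurwitz factorization of type $e$, and
let $(\gamma_1,\dots,\gamma_r)$ be a local generating system. Assume that at
least one of the following holds:
\begin{itemize}
\item[(i)] at most three of the $e_i$ exceed $p$;
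\item[(ii)] $e_i\leq B_p$ for all $i$;
\item[(iii)] $e$ is not critical at any $q\geq p^2$.
\end{itemize}
Then the following conditions are equivalent:
\begin{itemize}
\item[a)] $e$ is admissible;
\item[b)] there is a map of type $e$;
\item[c)] some tame cover $\P^1\to X^{\gen}$, branched only at the marked
points, has monodromy $(\sigma_1,\dots,\sigma_r)$ with respect to some local
generating system;
\item[d)] condition c) holds with a system in the pure braid orbit of
$(\gamma_1,\dots,\gamma_r)$.
\end{itemize}
For an arbitrary type, b), c) and d) are equivalent and imply a).
\end{thm}

Case (i) alone contains both cases of \cite[Thm.\ 1.4]{os2}, and it follows
that admissibility agrees with Osserman's $p$-admissibility wherever the
latter is defined. Case (iii) bounds neither the number nor the size of the
large indices.

It is natural to expect that a) implies b) with no hypothesis at all. This is
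false, and it fails at the first opportunity.

\begin{thm}\label{sharp}
The following types are admissible, but are not the type of any map:
$$(p^2+2,\ p^2-2,\ p^2-p+1,\ p^2-p-1)\ \text{ for $p$ odd},\qquad
(19,13,13,11)\ \text{ for $p=2$}.$$
Thus for no $p$ can three be replaced by four in (i), or $B_p$ by the next
integer prime to $p$ in (ii).
\end{thm}

The failure cannot be repaired by adding further inequalities of the same
sort, as the next result shows (see also Corollary \ref{no-criterion}).

\begin{thm}\label{ss}
Let $p=2m+1\geq5$. The type
$$(pm+2,\ pm+3,\ pm+p-2,\ 3pm+p+1)$$
is admissible. It is the type of a map if and only if the elliptic curve
$v^2=y(y+1)(y-2)$ is ordinary in characteristic $p$.
\end{thm}

We construct maps one base-$p$ digit of the $e_i$ at a time. The intermediate
objects are sections of Frobenius pull-backs of ruled surfaces. They are a
concrete form of Mochizuki's dormant indigenous bundles \cite{mo} and of their
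higher-level versions \cite{wa2}, and a degree count on them gives $(A_q)$.
Adding a digit amounts to inverting the parabolic Frobenius pull-back studied
in \cite{wa3}. At a non-critical digit this is possible for every very stable
bundle, wherever the marked points lie. At a critical digit one needs a bundle
with a prescribed unbalanced splitting. For $q=p$ we obtain one from the
non-vanishing of a Chern number of $\overline M_{0,s}$, using the relation
between exact differentials and dormant Miura opers developed in \cite{wa1}.
The induction starts from Osserman's theorem for $e_i<p$, and the passage to
monodromy is his argument, based on \cite{lo}.

The shape of $(A_q)$ has precedents. Distance to the odd lattice governs Han's
theorem on syzygy gaps \cite{han,mon}, the existence of stable parabolic
bundles of rank two \cite{bi}, and the angles of spherical cone metrics
\cite{mp}.

\section{Preliminaries on branched covers}

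We begin with two standard facts about tame covers. We then restate the result
from \cite{os2} which starts our induction.

\begin{lem}\label{etale}
Let $\mathcal H$ be the scheme of maps of type $e$ with $P_1,P_2,P_3$ fixed.
The morphism $\mathcal H\to(\P^1)^r$ given by $Q_i=f(P_i)$ is \'etale.
\end{lem}

\begin{proof}
The space of tuples $(f,P_4,\dots,P_r,Q_1,\dots,Q_r)$, with $f$ separable of
degree $d$ and the $P_i$ distinct, is smooth over $(\P^1)^r$ of relative
dimension $2d-2+r=\sum_ie_i$. In it, $\mathcal H$ is cut out by the
$\sum_ie_i$ equations saying that $f-Q_i$ vanishes to order at least $e_i$ at
$P_i$. So it suffices to show that a tangent vector $(\dot f,\dot P_i)$ to a
fiber of $\mathcal H$ is zero. The section $\dot f$ of $f^*T_{\P^1}$ is such
that $\dot f+f'\dot P_i$ vanishes to order at least $e_i$ at $P_i$. As $df$
has divisor $\sum_i(e_i-1)P_i$, we get $\dot f=df(v)$ for a global vector
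field $v$ with $v(P_i)=-\dot P_i$. This field has three zeros, so it vanishes.
\end{proof}

\begin{lem}\label{glue}
If there are maps $f_1$ of type $(e_1,\dots,e_s,c)$ and $f_2$ of type
$(c,e_{s+1},\dots,e_r)$, then there is a map $f$ of type $(e_1,\dots,e_r)$. If
$f_1(P_1)=f_1(P_2)$, we can arrange that $f(P_1)=f(P_2)$ and that this fiber
contains no other $P_i$.
\end{lem}

\begin{proof}
By Lemma \ref{etale}, we may assume that the marked points of each map have
distinct images, except for the coincidence $f_1(P_1)=f_1(P_2)$ if we wish to
keep it. Join the sources at the points of index $c$, and join the targets at
the images of these points. At every other point of either source lying over
the node, attach a copy of the opposite target. The result is a tame
admissible cover whose source is a tree of rational curves. A tame admissible
cover deforms to a cover of smooth curves with the same ramification over the
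marked points (\cite{we}; see also \cite[\S2]{bo}), and this gives $f$.
\end{proof}

\begin{lem}\label{small}
If $e_i<p$ for all $i$ and $(A_p)$ holds, there is a map of type $e$ for a
general choice of $P_1,\dots,P_r$.
\end{lem}

\begin{proof}
By \cite[Thm.\ 4.2]{os2}, the conclusion holds if there are positive integers
$e_1'=e_1,e_2',\dots,e'_{r-2},e'_{r-1}=e_r$, prime to $p$, such that each
triple $(e'_j,e_{j+1},e'_{j+1})$ satisfies the triangle inequality and has odd
sum less than $2p$.

Put $b=p-2$ and $\lambda_i=e_i-1\in[0,b]$. For a non-empty set $I$ of indices,
let $\mu_0(I)$ and $\mu_1(I)$ be the minima of
$$\sum_{i\in S}(b-\lambda_i)+\sum_{i\in I\smallsetminus S}\lambda_i$$
over the subsets $S\subseteq I$ of even and odd size respectively. Call the
tuple $\lambda$ good if its sum is even and $\mu_1(\{1,\dots,r\})\geq b$.
Condition $(A_p)$ implies that $\lambda$ is good. For $r=3$, goodness gives
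the triangle inequality and $\sum_ie_i<2p$. By induction, it is therefore
enough to find, for $r\geq4$, an integer $\lambda'\in[0,b]$ such that
$(\lambda_1,\lambda_2,\lambda')$ and $(\lambda',\lambda_3,\dots,\lambda_r)$
are good.

Let $I=\{1,2\}$, $J=\{3,\dots,r\}$ and $\lambda'=\min(\mu_0(I),\mu_0(J))$.
This lies in $[0,b]$ and has the parity of $\lambda_1+\lambda_2$. What we need
is $b-\mu_1\leq\lambda'\leq\mu_0$ for both $I$ and $J$. The inequalities
$\mu_0(I)+\mu_1(J)\geq b$ and $\mu_1(I)+\mu_0(J)\geq b$ hold because $\lambda$
is good. The inequality $\mu_0(I)+\mu_1(I)\geq b$ holds because an even and an
odd subset differ in some element, and likewise for $J$.
\end{proof}

\section{Branched covers and parabolic bundles}

In this section we introduce objects which record the $e_i$ only modulo $q$,
and we prove that admissibility is necessary.

A {\bf parabolic bundle} is a rank two bundle $E$ on $\P^1$ with lines
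$\ell_i\subset E|_{y_i}$ at distinct points $y_1,\dots,y_r$. An {\bf adapted
basis} at $y_i$ is a local basis $s_1,s_2$ such that $s_1$ spans $\ell_i$. We
write $t$ for a local parameter at $y_i$. The {\bf flip} of $E$ at $y_i$ is
the elementary transformation which has local basis $s_1,ts_2$ at $y_i$, with
new line spanned by $ts_2$. Flips at different points commute, and flipping
twice at one point twists $E$ by a line bundle.

The {\bf gap} of $E\cong\O(a)\oplus\O(b)$ is $|a-b|$. For a line subbundle $L$
put $g(L)=2\deg L-\deg E$. If $g(L)\geq0$, then $L$ is a direct summand and
$g(L)$ is the gap. A line subbundle of $E$ induces one of each flip, and in an
adapted basis one reads off the following rule.
\begin{equation}\label{rule}
\parbox{0.85\textwidth}{If $\ell_i$ lies on $L$, flipping at $y_i$ raises
$g(L)$ by $1$, and the new line is not on $L$. Otherwise it lowers $g(L)$ by
$1$, and the new line is on $L$.}
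\end{equation}
We call $E$ {\bf pure of gap $g$} if it has a line subbundle $L$ with
$g(L)=g>0$ on which no $\ell_i$ lies. We call $E$ {\bf very stable} if $E$ and
all its iterated flips have gap at most $1$. The latter name follows
\cite{la}; the link with nilpotent Higgs fields appears in the proof of
Proposition \ref{descent}.

One example will be used repeatedly. Given finite $y_i$, scalars $Q_i$ and
$c\in\Z_{\geq0}^r$, let $W_c\subseteq\O^2$ be the sheaf of pairs
$(\alpha,\beta)$ such that $\beta-Q_i\alpha$ vanishes to order at least $c_i$
at $y_i$. It has degree $-\sum_ic_i$, and we make it parabolic by declaring
the basis $(1,Q_i),(0,t^{c_i})$ adapted. Flipping it at a set $I$ of points
gives the underlying bundle $W_{c+1_I}$, where $1_I$ is the indicator vector
of $I$.

Let $F_q:\P^1\to\P^1$ be the map $x\mapsto y=x^q$. Every change of coordinate
on its source is matched by one on its target, so marked points may be assumed
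finite when convenient. The bundle $F_q^*E$ has a canonical connection, for
which the sections of $E$ are horizontal.

\begin{defn}
A {\bf twisted map of level $q$} is a rank two bundle $E$ with a line
subbundle $N\subset F_q^*E$, such that the linear map
$\kappa:N\to(F_q^*E/N)\otimes\Omega^1$ induced by the connection is non-zero.

Let $0<\eps_i<q$ be prime to $p$, let $P_1,\dots,P_r$ be distinct points, and
give $E$ the lines $\ell_i=N|_{P_i}$ at $y_i=P_i^q$. The twisted map has
{\bf type $\eps$} if $\kappa$ has no zeros outside the $P_i$, and if in an
adapted basis at $y_i$ the bundle $N$ is spanned by $s_1+fs_2$ with $f$ of
order exactly $\eps_i$ at $P_i$.
\end{defn}

The choice of adapted basis is immaterial because $\eps_i<q$. Whenever $N$ is
locally spanned by $s_1+fs_2$ for a basis $s_1,s_2$ of $E$, the map $\kappa$
is $df$. In particular, a twisted map of type $\eps$ with $E$ trivial is a map
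of type $\eps$. We may twist $E$ by a line bundle. We may also flip at $y_i$,
keeping the generic fiber of $N$. This replaces $f$ by $t/f$, hence $\eps_i$
by $q-\eps_i$. For $q=p$, a pair of flips is the construction of
\cite[Lem.\ 5.2]{os1}.

If $L\subset E$ is a line subbundle, the map $N\to F_q^*(E/L)$ is non-zero,
since $F_q^*L$ is horizontal and $N$ is not. Let $D\geq0$ be its number of
zeros. Then
\begin{equation}\label{degree}
\deg\operatorname{div}\kappa=q\deg E-2\deg N-2=2D+q\,g(L)-2.
\end{equation}

\begin{prop}\label{necessary}
If there is a map of type $e$, then $e$ is admissible.
\end{prop}

\begin{proof}
Let $f$ be the map, with the $P_i$ and $Q_i=f(P_i)$ finite. Fix $q$ and an odd
$n$. We may assume $n_i\geq0$, since replacing $n_i$ by $|n_i|$ does not
increase the left side of $(A_q)$. Form $W_n$ with $y_i=P_i^q$, and let
$N\subset F_q^*W_n$ be generically spanned by $(1,f)$. In the given basis at
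$y_i$, it is described by the function $(f-Q_i)/(x-P_i)^{qn_i}$, whose order
$e_i-qn_i$ is prime to $p$. Exchanging the basis vectors if this order is
negative, we see that $\kappa$ vanishes to order $|e_i-qn_i|-1$ at $P_i$. It
has no other zeros. As $W_n$ has odd degree, it has a subbundle with
$g(L)\geq1$, and \eqref{degree} gives $(A_q)$.
\end{proof}

\begin{defn}
Choose $n\in\Z^r$ such that $\eps_i=|e_i-qn_i|<q$ for all $i$. We say that $e$
is {\bf realizable at level $q$} if there is a twisted map of level $q$ and
type $\eps$ with $\deg E\equiv\sum_in_i\pmod2$.
\end{defn}

There are two choices for each $n_i$, and a flip passes from one to the other.
So the definition does not depend on $n$.

\begin{lem}\label{ends}
Let $e$ be a type.
\begin{itemize}
\item[a)] Suppose that $(A_p)$ holds, that $n$ is even, and that
$\eps_i=|e_i-pn_i|<p$ for all $i$. Then there is a map of type $\eps$ with
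general $P_i$. In particular, $e$ is realizable at level $p$.
\item[b)] If $e$ is realizable at a level $q>\max(d,e_1,\dots,e_r)$, then
there is a map of type $e$.
\end{itemize}
\end{lem}

\begin{proof}
In a), the tuple $\eps$ is a type. It inherits $(A_p)$ from $e$, because
$|\eps_i-p\nu_i|=|e_i-p(n_i\pm\nu_i)|$, and so Lemma \ref{small} applies. In
b), take $n=0$. The gap $g$ of $E$ is even, and \eqref{degree} gives
$2d\geq qg$. Hence $g=0$, and $E$ is trivial up to twist.
\end{proof}

\begin{lem}\label{general}
If $e$ is realizable at level $q$, then it is realized by a twisted map whose
parabolic bundle is very stable.
\end{lem}

\begin{proof}
Suppose $E$ has a subbundle with $g(L)>0$. If every $\ell_i$ lay on $L$, we
would have $D\geq\sum_i\eps_i$, while \eqref{degree} gives
$\sum_i(\eps_i-1)\geq2D$. So some flip lowers the gap. After finitely many
flips and a twist, $E$ is trivial and we have an ordinary map. Choose
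coordinates making its $P_i$ and $Q_i$ finite. We show that a general map in
its component of $\mathcal H$ has very stable bundle; undoing the flips then
finishes the proof.

By \eqref{rule}, it is enough that $W_{1_I}$ have gap $0$ whenever $I$ has
even size $2s>0$. This means that the equations $\beta(y_i)=Q_i\alpha(y_i)$,
for $i\in I$, have no non-zero solution in polynomials of degree less than
$s$. For fixed distinct $y_i$, their determinant is a polynomial of degree at
most $1$ in each $Q_i$. It is not the zero polynomial, as one sees by setting
$s$ of the $Q_i$ equal to $0$ and the others equal to $1$.

By Lemma \ref{etale}, the derivations $\partial/\partial Q_j$ extend to the
function field of the component. They kill $y_i=P_i^q$, and hence the
coefficients of our polynomial. If the determinant were zero in this field,
then differentiating with respect to the variables of a maximal monomial would
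show that the coefficient of that monomial is zero, which is absurd.
\end{proof}

\section{Raising the level}

We now pass from level $q$ to level $pq$. Let $a_i\in\{0,\dots,p-1\}$, and let
$\tilde E$ be a parabolic bundle with marked points $y_i^p$. Define
$V_a(\tilde E)\subseteq F_p^*\tilde E$ to agree with $F_p^*\tilde E$ away from
the $y_i$, and to have adapted basis $s_1,t^{a_i}s_2$ at $y_i$, where
$s_1,s_2$ is adapted for $\tilde E$. This is well defined because $a_i<p$, and
it has degree $p\deg\tilde E-\sum_ia_i$. The definitions give at once:
\begin{equation}\label{lift}
\parbox{0.85\textwidth}{A twisted map of level $q$ and type $\eps$ with
parabolic bundle $V_a(\tilde E)$ yields one of level $pq$ and type $qa+\eps$
with parabolic bundle $\tilde E$.}
\end{equation}
So we must decide which bundles have the form $V_a(\tilde E)$. We start with a
lemma which for three points is part of Han's theorem \cite{han,mon}.

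\begin{lem}\label{gap}
Let the $y_i$ and $Q_i$ be general. If $W_c$ has gap $g\geq2$, then
$$g=q-\sum_i|c_i-qn_i|$$
for some $q$ and some odd $n$.
\end{lem}

\begin{proof}
We may take the $y_i,Q_i$ algebraically independent over $k$, and work over an
algebraic closure of the field they generate. Let $L\subset W_c$ have
$g(L)=g$. Its saturation in $\O^2$ is given by coprime polynomials
$(\alpha_0,\beta_0)$, the larger of whose degrees we call $\delta_0$. If $m_i$
is the order of $\beta_0-Q_i\alpha_0$ at $y_i$, then
$$g=\sum_ic_i-2\delta_0-2\sum_i\max(c_i-m_i,0).$$
If $\delta_0=0$, then since $g>0$, one $m_j$ is infinite and the others are
zero. Thus $g=c_j-\sum_{i\neq j}c_i$, and we take $n=1_{\{j\}}$ and
$q\geq c_j$.

Otherwise write $\beta_0/\alpha_0=(\beta/\alpha)(y^q)$, where $\alpha,\beta$
are coprime polynomials in $z$ and $\beta/\alpha$ is separable of degree
$\delta$. For the moment we allow $q=1$. Let $n_i$ be the order of
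$\beta-Q_i\alpha$ at $z_i=y_i^q$. Then $m_i=qn_i$, and
$$g=q\Bigl(\sum_in_i-2\delta\Bigr)-\sum_i|c_i-qn_i|.$$
Hence $\sum_in_i\geq2\delta+1$. If equality holds we are done, as $g\geq2$
forces $q>1$.

Suppose that $\sum_in_i\geq2\delta+2$. If $(\alpha_1,\beta_1)$ is any pair of
degree at most $\delta$ with $\beta_1-Q_i\alpha_1$ of order at least $n_i$ at
each $z_i$, then $\alpha\beta_1-\beta\alpha_1$ has too many zeros and
vanishes. So these linear conditions determine $(\alpha,\beta)$ up to a
scalar, and we may take its coefficients in the rational function field
$k(z_1,\dots,z_r,Q_1,\dots,Q_r)$. Let $\Delta$ be one of the derivations
$\partial/\partial z_j$ or $\partial/\partial z+\sum_j\partial/\partial z_j$.
It kills all $Q_i$, and all but at most one of the $z-z_i$. Therefore
$$\alpha\Delta\beta-\beta\Delta\alpha
=\alpha\Delta(\beta-Q_i\alpha)-(\beta-Q_i\alpha)\Delta\alpha$$
has at least $2\delta+1$ zeros. Its degree is at most $2\delta$, so it
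vanishes. Taking a combination of these identities, we find that
$\partial/\partial z$ kills $\beta/\alpha$, contradicting separability.
\end{proof}

In the next statement it is essential that the $y_i$ need not be general.

\begin{prop}\label{descent}
Suppose that for every $S\subseteq\{1,\dots,r\}$ of odd size,
\begin{equation}\label{noncrit}
\sum_{i\in S}(p-1-a_i)+\sum_{i\notin S}a_i\geq p-1.
\end{equation}
Then every very stable parabolic bundle $E$ of degree $-\sum_ia_i$ is
isomorphic to $V_a(\tilde E)$ for some $\tilde E$ of degree $0$.
\end{prop}

\begin{proof}
By an $a$-connection on $E$ we mean a connection
$\nabla:E\to E\otimes\Omega^1(\sum_iy_i)$ with zero $p$-curvature, whose
residue at $y_i$ kills $\ell_i$ and acts as $a_i$ on $E|_{y_i}/\ell_i$.

\emph{Step 1: descents are $a$-connections.} The canonical connection induces
an $a$-connection on $V_a(\tilde E)$. Conversely, given an $a$-connection on
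$E$, the operator $\theta=\nabla_{t\,d/dt}$ on the stalk at $y_i$ satisfies
$\theta^p=\theta$, so it is diagonalizable. There is thus an adapted basis
$s_1,s_2'$ with $\theta s_1=0$ and $\theta s_2'=a_is_2'$. Enlarge $E$ at each
$y_i$ to the bundle with horizontal basis $s_1,s_2=t^{-a_i}s_2'$. By Cartier
descent \cite[Thm.\ 5.1]{ka}, the result is $F_p^*\tilde E$, where $\tilde E$
is its sheaf of horizontal sections. Taking the lines spanned by $s_1$, we get
$E=V_a(\tilde E)$.

Moreover, $(E,\nabla)$ determines the parabolic bundle $\tilde E$. Indeed,
$\tilde E$ consists of the horizontal sections of $E(\sum_ia_iy_i)$, and such
a section has its value in the $i$th line exactly when, near $y_i$, it belongs
to the flip of $E$.

\emph{Step 2: $a$-connections specialize to very stable bundles.} We use the
familiar degeneration of a connection to a Higgs field (compare \cite{lp}).
Consider a family of parabolic bundles over a discrete valuation ring with
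uniformizer $\pi$, with very stable geometric special fiber, and an
$a$-connection $\nabla$ on the generic fiber. Take the least $s\geq0$ such
that $\pi^s\nabla$ extends over the ring. We claim that $s=0$.

If not, $\pi^s\nabla$ reduces to a non-zero $\O$-linear map
$\psi:E\to E\otimes\Omega^1(\sum_iy_i)$ on the special fiber, whose residue at
$y_i$ has image in $\ell_i$. It is nilpotent because $(\nabla_{d/dy})^p=0$.
Let $L$ be its kernel, and let $I$ be the set of $i$ with $\ell_i$ on $L$.
Then $\psi$ induces a non-zero map
$E/L\to L\otimes\Omega^1(\sum_{i\in I}y_i)$, so $g(L)+|I|\geq2$. By
\eqref{rule}, flipping at $I$ gives gap at least $2$, a contradiction.

The $a$-connections on a fixed very stable bundle form an affine scheme of
finite type. We have just shown that it is proper, so it is finite.

\emph{Step 3: a dimension count.} Let $U$ be the irreducible variety of tuples
$u=(y_i,Q_i)_i$, with the $y_i\in\A^1$ distinct, the $Q_i\in\P^1$ distinct,
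and $Q_1,Q_2,Q_3$ fixed. Let $\tilde E_u$ be the trivial bundle with lines
$Q_i$ at the $y_i^p$. Let $E_u$ be the trivial bundle with lines $Q_i$ at the
$y_i$, flipped at $y_1$ if $\sum_ia_i$ is odd, and twisted to have degree
$-\sum_ia_i$. A very stable trivial bundle has distinct lines, by
\eqref{rule}. So each very stable bundle of degree $-\sum_ia_i$ with finite
marked points is isomorphic to $E_u$ for exactly one $u$.

For general $u$, the bundle $V_a(\tilde E_u)=W_a$ is very stable. Otherwise
Lemma \ref{gap} would give $\sum_i|c_i-qn_i|\leq q-2$ for some $c=a+1_I$, some
$q$ and some odd $n$. Since $0\leq c_i\leq p\leq q$, we would have $n=1_S$
with $|S|$ odd, and
$$\sum_{i\in S}(p-c_i)+\sum_{i\notin S}c_i\leq q-2-|S|(q-p)\leq p-2,$$
contrary to \eqref{noncrit}.

We thus obtain a morphism $v:U^\circ\to U$ on a dense open subset of $U$, with
$V_a(\tilde E_u)\cong E_{v(u)}$. By Steps 1 and 2 its fibers are finite, so it
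is dominant. Now let $E=E_{u_0}$ be very stable. There is a germ of a smooth
curve mapping to $U$, whose closed point goes to $u_0$ and whose generic point
lifts to $U^\circ$. The generic member of the resulting family has an
$a$-connection. By Step 2 so does $E$, and Step 1 gives $\tilde E$, whose
degree is necessarily $0$.
\end{proof}

To apply this, suppose that $|e_i-pqn_i|<pq$ for all $i$, and write
\begin{equation}\label{digits}
|e_i-pqn_i|=qa_i+\eps_i,\qquad 0\leq a_i<p,\quad 0<\eps_i<q.
\end{equation}
Then $\eps_i=|e_i-qn_i'|$ with $n_i'=pn_i\pm a_i$. So realizability at level
$q$ asks for a twisted map of type $\eps$ with
$\deg E\equiv p\sum_in_i+\sum_ia_i\pmod2$.

\begin{cor}\label{step-noncrit}
If $e$ is realizable at level $q$ and not critical at $q$, then it is
realizable at level $pq$.
\end{cor}

\begin{proof}
Take $n$ even in \eqref{digits}. Changing $n_i$ to its other possible value
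replaces $a_i$ by $p-1-a_i$, so \eqref{noncrit} holds. By Lemma \ref{general}
and a twist, there is a twisted map of type $\eps$ whose bundle is very stable
of degree $-\sum_ia_i$. Apply Proposition \ref{descent} and \eqref{lift}.
\end{proof}

If $e$ is critical at $q$, there is an odd $n$ for which, in the notation of
\eqref{digits}, the integer $g=p-\sum_ia_i$ is at least $2$. We call
$(\eps,g)$ a {\bf critical datum} at $q$. Note that
$g\equiv\sum_in_i'\pmod2$. If $e$ is admissible, then $(A_{pq})$ applied to
$n$ reads
\begin{equation}\label{room}
\sum_i(\eps_i-1)\geq qg-2.
\end{equation}

\begin{lem}\label{step-crit}
Let $(\eps,g)$ be a critical datum at $q$. If there is a twisted map of level
$q$ and type $\eps$ whose bundle is pure of gap $g$, then $e$ is realizable at
level $pq$.
\end{lem}

\begin{proof}
We may assume that $E=\O\oplus\O(g\infty)$, that the $y_i$ are finite, and
that $\ell_i$ is spanned by $(1,Q_i)$. Let $G=\prod_i(y-y_i)^{a_i}$. Since
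$\deg G=p-g<p$, there is a polynomial $H$ of degree less than $p$ with
$$H'=-G\sum_j\frac{a_jQ_j}{y-y_j}.$$
Then $(Q_iG+H)'=G\sum_{j\neq i}a_j(Q_i-Q_j)/(y-y_j)$ is divisible by
$(y-y_i)^{a_i}$. As $a_i<p$, the polynomial $Q_iG+H$ is congruent to a
constant $w_i$ modulo $(y-y_i)^{a_i+1}$.

Let $\tilde E=\O\oplus\O(\infty)$, with adapted basis $s_1=(1,w_i)$,
$s_2=(0,1)$ at $y_i^p$. The map
$$E\to F_p^*\tilde E=\O\oplus\O(p\infty),\qquad
(\alpha,\beta)\mapsto(\alpha,G\beta+H\alpha)$$
is an isomorphism away from the $y_i$, including at $\infty$. It sends $(0,1)$
to $Gs_2$, and sends $(1,Q_i)$ to $s_1$ plus a multiple of $t^{a_i+1}s_2$. So
it identifies $E$ with $V_a(\tilde E)$. Since $\deg\tilde E$ and $n$ are both
odd, \eqref{lift} finishes the proof.
\end{proof}

\section{Unbalanced bundles at level $p$}

By \eqref{degree}, inequality \eqref{room} is necessary for the twisted map
required in Lemma \ref{step-crit} to exist. We show here that at level $p$ it
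is also sufficient. This is the step which moves the ramification points into
special position.

\begin{prop}\label{unbalanced}
Let $e$ satisfy $(A_p)$, and let $\eps_i=|e_i-pn_i|<p$. Suppose that $g\geq2$,
that $g\equiv\sum_in_i\pmod2$, and that $\sum_i(\eps_i-1)\geq pg-2$. Then
there is a twisted map of level $p$ and type $\eps$ whose bundle is pure of
gap $g$.
\end{prop}

If $p=2$, then all $\eps_i$ equal $1$ and the hypotheses cannot hold. So $p$
is odd for the rest of this section.

Call a tuple of integers $(l_1,\dots,l_s)$ {\bf exact} if the form
$\prod_i(x-\xi_i)^{l_i}dx$ is exact for some distinct $\xi_i\in\A^1$. This
does not depend on the algebraically closed field. Exactness of a form on
$\P^1$ depends only on its divisor modulo $p$, and an exact form has at no
point an order congruent to $-1$.

\begin{lem}\label{exact-glue}
Let $2\leq j<s$ and $l=l_1+\dots+l_j$. If $(l_1,\dots,l_j)$ and
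$(l,l_{j+1},\dots,l_s)$ are exact, then so is $(l_1,\dots,l_s)$.
\end{lem}

\begin{proof}
We may assume $0\leq l_i\leq p-2$. Put $l^*=\sum_il_i$, and place the zero of
order $l$ of the second form at $0$. Integrating both forms term by term gives
polynomials of types
$$(l_1+1,\dots,l_j+1,l+1)\quad\text{and}\quad
(l+1,l_{j+1}+1,\dots,l_s+1,l^*+1).$$
Lemma \ref{glue} gives a map of type $(l_1+1,\dots,l_s+1,l^*+1)$. It has
degree $l^*+1$, so it is a polynomial in suitable coordinates, and its
differential is the required form.
\end{proof}

For any field $K$ of characteristic $p$ and any non-zero $h\in K(x)$, put
$$u=h^{(p-1)/2},\qquad w=\frac{u'}{u}=-\frac{h'}{2h},\qquad
T_h=\frac{u''}{u}=w'+w^2.$$
The next lemma is an elementary form of the correspondence in \cite{wa1}.

\begin{lem}\label{psi}
There is a polynomial $\Psi(T)$ in $T,T',T'',\dots$ over $\F_p$, equal to
$T^{(p-1)/2}$ plus terms of smaller degree, such that $h\,dx$ is exact if and
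only if $\Psi(T_h)=0$.
\end{lem}

\begin{proof}
Put $\Phi_0=1$, $\Psi_0=0$, $\Phi_{j+1}=\Phi_j'+T\Psi_j$ and
$\Psi_{j+1}=\Phi_j+\Psi_j'$. Every solution of $v''=Tv$ satisfies
$v^{(j)}=\Phi_jv+\Psi_jv'$. If $T^{(i)}$ has weight $i+2$, then $\Psi=\Psi_p$
is homogeneous of weight $p-1$, and for constant $T$ it equals $T^{(p-1)/2}$.
So it has the stated shape.

Adjoin an indeterminate $\varphi$ with $\varphi'=h$. Both $u$ and $u\varphi$
solve $v''=T_hv$. The $p$th derivative is a derivation killing $K(x)$, so
$$0=\Phi_pu+\Psi_pu',\qquad
uh^{(p-1)}=(u\varphi)^{(p)}=\Phi_pu\varphi+\Psi_p(u'\varphi+uh).$$
Hence $\Psi(T_h)=h^{(p-1)}/h$. Finally, $h\,dx$ is exact if and only if
$h^{(p-1)}=0$.
\end{proof}

\begin{lem}\label{exact}
Let $s\geq4$, and suppose there is a map of type $(\eps_1,\dots,\eps_s)$ for
general $P_1,\dots,P_s$. If $l_i+1\equiv\pm\eps_i$ and $\sum_il_i\equiv-2$
modulo $p$, then $(l_1,\dots,l_s)$ is exact.
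\end{lem}

\begin{proof}
Since $\sum_il_i\equiv-2$, moving the last point to $\infty$ shows that it
suffices to prove $(l_1,\dots,l_{s-1})$ exact. Over some finite extension $K$
of the function field of $M_{0,s}$, there is a map $f$ of type $\eps$ whose
$P_i$ are the tautological points. Let $Z$ be the normalization of
$\overline M_{0,s}$ in $K$. Choose a coordinate $x$ with $P_s=\infty$, and put
$$h=\prod_{i<s}(x-P_i)^{l_i},\qquad\Theta=(T_{f'}-T_h)\,dx^2.$$
The quadratic differential $\Theta$ is unchanged by affine changes of $x$.

\emph{Step 1: $\Theta$ has at most simple poles, and only at the $P_i$.}
Replacing $f$ by $1/f$ replaces $u=(f')^{(p-1)/2}$ by $\pm uf/f^p$, which
solves the same differential equation. So $T_{f'}$ is unchanged by
automorphisms of the target, and we may assume $f$ finite at the point under
consideration. If a function $h_1$ has order $l$ at a finite point $P$, then
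$$T_{h_1}=\frac{(l+1)^2-1}{4(x-P)^2}+O\bigl((x-P)^{-1}\bigr),$$
and $T_{h_1}$ is regular at $P$ if $l=0$. If $h_1$ has order $-l$ at $\infty$,
then $T_{h_1}=((l+1)^2-1)/(4x^2)+O(x^{-3})$ there. By our congruences, the
leading terms for $f'$ and $h$ cancel at every $P_i$.

Thus $\Theta$ is a rational section over $Z$ of the bundle $\mathcal Q$ whose
fiber at a stable curve is $H^0(\omega^{\otimes2}(\sum_iP_i))$.

\emph{Step 2: this section is regular.} Let $R\supset k$ be a discrete
valuation ring with fraction field $K$ and valuation $v$, and consider the
stable model over $R$. The components of its special fiber correspond to the
clusters, that is, the subsets $C\subseteq\{1,\dots,s-1\}$ with $|C|\geq2$
which index the $P_i$ lying in some $v$-adic disc. Choose $i,j\in C$ with
$v(P_j-P_i)$ minimal, and change $x$ so that $P_i=0$ and $P_j=1$. The
valuation of the component is then the Gauss valuation on $K(x)$, also written
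$v$, and $dx$ generates $\omega$ at its generic point.

We have $\Psi(T_{f'})=0$, and differentiation does not decrease $v$. If
$v(T_{f'})$ were negative, the leading term of $\Psi$ would have smaller
valuation than all the others. Hence $v(T_{f'})\geq0$, and the reduction
satisfies $\Psi(\overline{T_{f'}})=0$. On the other hand, the formula
$w=-\frac12\sum_{i<s}l_i/(x-P_i)$ shows that $v(T_h)\geq0$ and
$$\overline{T_h}=T_{h_C},\qquad\text{where }
h_C=\prod_{i\in C}(x-\bar P_i)^{l_i}.$$
The stable model is normal, so $\Theta$ extends over it, giving a section of
$\mathcal Q$ over $R$. As $Z$ is normal, $\Theta$ is regular on $Z$.

\emph{Step 3: the section has a zero.} On $\overline M_{0,s}$, the bundle
$\mathcal Q$ is the logarithmic cotangent bundle. It is defined over $\Z$, so
its top Chern number can be computed over $\mathbb C$, where it is
$(-1)^{s-3}\chi(M_{0,s})=(s-3)!$. Thus the top Chern number on $Z$ is a
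non-zero integer, and $\Theta$ vanishes at a closed point $z\in Z$.

Choose $R$ as in Step 2 dominating $\O_{Z,z}$, for instance from an
exceptional divisor of the normalized blow-up of $z$. Then $\Theta$ reduces to
zero on every component. So for every cluster $C$ we have
$T_{h_C}=\overline{T_{f'}}$, and $h_C\,dx$ is exact by Lemma \ref{psi}. Now
$C$ is partitioned into its maximal proper subclusters and some singletons,
and the exponents of $h_C$ are the sums of the $l_i$ over the parts. By Lemma
\ref{exact-glue} and induction on $|C|$, the tuple $(l_i)_{i\in C}$ is exact.
The largest cluster is $\{1,\dots,s-1\}$, so we are done.
\end{proof}

\begin{proof}[Proof of Proposition \ref{unbalanced}]
We have $\sum_i(\eps_i-1)\equiv\sum_in_i\equiv g\pmod2$, so
$\sum_i(\eps_i-1)=pg-2+2D$ for an integer $D\geq0$. By Lemma \ref{ends}, after
possibly replacing $\eps_1$ by $p-\eps_1$, there is a map of that type with
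general $P_i$. Append $D+1$ entries $1$ to its type. Lemma \ref{exact} then
applies with exponents $\eps_1-1,\dots,\eps_r-1$, followed by $D$ copies of
$-2$ and one $0$. We obtain distinct finite points for which
$$\prod_{i=1}^r(x-P_i)^{\eps_i-1}\prod_{j=1}^D(x-P_{r+j})^{-2}\,dx$$
is exact. Let $f$ be the termwise integral of its partial fraction expansion.
Then $f$ has simple poles at the $P_{r+j}$, and a pole of order $pg-1$ at
$\infty$. For $i\leq r$ it is finite at $P_i$, with index $\eps_i$ because
$\eps_i<p$.

Take $E=\O\oplus\O(g\infty)$, and let $N$ be generically spanned by $(1,f)$.
At $\infty$ it is described by $f/x^{pg}$, which has a simple zero. So $(E,N)$
has type $\eps$, and no $\ell_i$ lies on $\O(g\infty)$.
\end{proof}

\section{Numerical results: the case of three large indices}

When only three indices exceed $p$, the rigidity of three-pointed bundles lets
us add all the higher digits at once.

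\begin{thm}\label{three}
If $e$ is admissible and $e_i<p$ for $i>3$, then there is a map of type $e$.
\end{thm}

\begin{proof}
Let $a_i=\lfloor e_i/p\rfloor$, so that $a_i=0$ for $i>3$. Fix distinct
$y_1,y_2,y_3$ and distinct $Q_1,Q_2,Q_3$, and let $W=W_{(a_1,a_2,a_3)}$, a
parabolic bundle with three marked points. It suffices to find a twisted map
$(E,N)$ of level $p$ and type $e-pa$ such that $E$, with the lines for $i>3$
forgotten, is isomorphic to $W$. Indeed, the inclusion $W\subseteq\O^2$ then
turns $N$ into a map with index $(e_i-pa_i)+pa_i$ at each $P_i$, and no other
ramification. The first three marked points of any twisted map can be moved to
$y_1,y_2,y_3$ by a change of coordinate.

Suppose first that $W$ is very stable. By Lemmas \ref{ends} and \ref{general},
there is a twisted map of type $e-pa$ with $E$ very stable and, after a twist,
of the same degree as $W$. Forgetting lines preserves very stability. There is
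only one very stable three-pointed bundle of each degree, since after a twist
and at most one flip it is trivial with three distinct lines. So $E\cong W$.

Otherwise, among the eight bundles obtained by flipping $W$ at a subset
$I\subseteq\{1,2,3\}$, choose one of maximal gap $g\geq2$, and call it $W'$.
It is pure by \eqref{rule}, and its underlying bundle is $W_c$ with $c=a+1_I$.
Any three distinct $y_i$ and $Q_i$ are general up to automorphism, so Lemma
\ref{gap} gives $g=q-\sum_i|c_i-qn_i|$ with $n$ odd. Here we set $c_i=n_i=0$
for $i>3$. Put $\eps_i=|e_i-pc_i|<p$. By $(A_{pq})$ and the triangle
inequality,
$$pq-2\leq\sum_i(\eps_i-1)+p\sum_i|c_i-qn_i|=\sum_i(\eps_i-1)+pq-pg.$$
Also $g\equiv\sum_ic_i\pmod2$. So Proposition \ref{unbalanced} gives a twisted
map of type $\eps$ whose bundle is pure of gap $g$.

Up to twist there is only one three-pointed bundle which is pure of gap $g$,
because a section of $\O(g)$ can take any values at three points. So our
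bundle, with the lines for $i>3$ forgotten, is a twist of $W'$. Flipping at
$I$ and twisting gives the required $(E,N)$.
\end{proof}

\section{Numerical results: the case of many large indices}

We now allow any number of large indices and proceed digit by digit. The
results already proved handle every digit except a critical one with
$q\geq p^2$.

\begin{thm}\label{noncritical}
An admissible type is realizable at level $p^2$. If it is not critical at any
$q\geq p^2$, then it is the type of a map.
\end{thm}

\begin{proof}
It is realizable at level $p$ by Lemma \ref{ends}. If it is not critical at
$p$, we reach level $p^2$ by Corollary \ref{step-noncrit}. If it is, we use
\eqref{room}, Proposition \ref{unbalanced} and Lemma \ref{step-crit}. Under
the additional hypothesis, Corollary \ref{step-noncrit} gives all higher
levels, and Lemma \ref{ends} gives the map.
\end{proof}

To reach the optimal bound we need one more construction.

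\begin{lem}\label{free}
Let $e$ be admissible and realizable at level $q$. If it has a critical datum
$(\eps,2)$ at $q$ with $\eps_j=q-1$ for some $j$, then it is realizable at
level $pq$.
\end{lem}

\begin{proof}
Take a twisted map of type $\eps$ whose bundle is very stable of even degree,
and flip at $y_j$. The index at $P_j$ becomes $1$. The new bundle $E$ has a
subbundle with $g(L)=1$, and no line lies on $L$, by \eqref{rule} and very
stability. By \eqref{room}, $\kappa$ now has at least $(2q-2)-(q-2)=q$ zeros.
So \eqref{degree} shows that $N\to F_q^*(E/L)$ vanishes at some point $P$,
which cannot be any of the $P_i$. Replace the marked point $P_j$ by $P$. This
does not change the type, and now $\ell_j$ is the only line on $L$. Flipping
there gives a twisted map of type $\eps$ whose bundle is pure of gap $2$, and
Lemma \ref{step-crit} applies.
\end{proof}

\begin{thm}\label{bounded}
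If $e$ is admissible and $e_i\leq B_p$ for all $i$, then there is a map of
type $e$.
\end{thm}

\begin{proof}
As in Theorem \ref{noncritical}, it suffices to pass from level $q$ to level
$pq$ when $e$ is critical at $q\geq p^2$. Let $n$ be an odd vector giving a
critical datum $(\eps,g)$, and choose $j$ with $n_j\neq0$. Then
$$(p-1)q>|e_j-pqn_j|\geq pq-e_j,$$
so $e_j>q$. If $e_j=q+1$, then $n_j=1$, $a_j=p-2$ and $\eps_j=q-1$. In that
case $g=2$ and Lemma \ref{free} applies. This proves the theorem for odd $p$.

Let $p=2$. Then all $a_i$ vanish, $g=2$, and $q\in\{4,8,16\}$. If $q=16$, then
$e_j=q+1$ and we are done. If $q=4$, then \eqref{room} shows that some
$\eps_i$ is $3$, and Lemma \ref{free} applies again. This proves the theorem
whenever all $e_i<8$. In particular,
\begin{equation}\label{fours}
\text{every element of $\{3,5\}^4$ is the type of a map in characteristic $2$.}
\end{equation}
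Indeed, these types are admissible: $(A_2)$ is vacuous, in $(A_4)$ some term
is at least $2$, in $(A_8)$ every term is at least $2$, and $d\geq5$.

There remains the case $q=8$, where by Lemma \ref{free} we may assume that all
$\eps_i\in\{1,3,5\}$. Write $e_i=16n_i\pm\eps_i$ as $4\nu_i\pm1$. Then $\nu_i$
is odd exactly when $\eps_i\neq1$, and $(A_4)$ forces $\nu$ to be even.
Entries $\eps_i=1$ can be omitted, and restored later at general points. By
\eqref{room} and Lemma \ref{step-crit}, it is now enough to prove the
following claim.

\emph{Every tuple $\eps$ of $3$'s and $5$'s, of even length and with
$\sum_i(\eps_i-1)\geq14$, is the type of a twisted map of level $8$ whose
bundle is pure of gap $2$.}

For three of these tuples, take $E=\O\oplus\O(2\infty)$, with $N$ generically
spanned by $(1,f)$ as in the table. Here $f^{[j]}$ is the $j$th Hasse
derivative, and the index at $\infty$ is that of $f/x^{16}$.
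$$\begin{array}{c|c|c|c|c}
\eps&f&f'&f^{[2]}&f^{[4]}\\ \hline
(5,5,5,5)&x^{17}+x^{12}+x^9+x^5&(x^4+x^2+x)^4&0&x^8+x\\
(5,5,5,3)&x^{13}+x^4+x&(x^3+1)^4&0&x^9+1\\
(5,3,3,3,3,3)&x^{11}+x^6+x&(x^5+1)^2&x^9+x^4&x^2
\end{array}$$
Any other tuple has length $6$ and at least two $5$'s, or has length at least
$8$. Replace its three smallest entries by a single $5$. The shorter tuple
still satisfies the hypotheses of the claim, so by induction it has a twisted
map of the required kind. Flip at two marked points other than the new one. By
\eqref{rule}, we get an ordinary map for which these two points have the same
image. Using \eqref{fours} and Lemma \ref{glue}, replace the new point by
three points with the omitted indices, so that the two flipped points still
share a fiber containing no other marked point. Flipping back at those two
points gives a bundle which is pure of gap $2$.
\end{proof}

\section{Group-theoretic results}

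The step from ramification indices to monodromy is the same as in
\cite[\S5]{os2}. It rests on the theorem of Liu and Osserman \cite{lo} that,
when $\sum_i(e_i-1)=2d-2$, the Hurwitz factorizations of type $e$ form a
single orbit under pure braids and simultaneous conjugation.

\begin{proof}[Proof of Theorem \ref{main}]
It is immediate that d) implies c), and that c) implies b). Given b), Lemma
\ref{etale} provides a cover of $X^{\gen}$ of type $e$. Its monodromy with
respect to $(\gamma_1,\dots,\gamma_r)$ is a Hurwitz factorization of type $e$.
After relabeling the fiber, some pure braid carries this factorization to
$(\sigma_1,\dots,\sigma_r)$, and applying the same braid to the $\gamma_i$
gives d).

Proposition \ref{necessary} shows that b) implies a). Under (i), (ii) and
(iii), the converse is Theorem \ref{three}, Theorem \ref{bounded} and Theorem
\ref{noncritical} respectively.
\end{proof}

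\section{Two examples}

This section proves Theorems \ref{sharp} and \ref{ss}. In both examples the
lower digits of the $e_i$ determine the position of the ramification points,
and the higher digits impose a further condition on that position.

To check admissibility we use the following observation. If $n$ is even and
$(|e_i-qn_i|)_i$ is the type of a map, then that type satisfies $(A_q)$ by
Proposition \ref{necessary}, and hence so does $e$.

\begin{lem}\label{frob}
Let $0<\delta_i<q$, and let $f$ be a map of type
$(q+\delta_1,q-\delta_2,q-\delta_3,q-\delta_4)$ with the $f(P_i)$ distinct.
Then there is a map $h$ of type $\delta$, with the same marked points, such
that $h(P_i)=P_i^q$ for all $i$.
\end{lem}

\begin{proof}
The conclusion is independent of the coordinate, so we may assume
$P_1=f(P_1)=\infty$. Let $y=x^q$, $y_i=P_i^q$ and $C=\prod_{i=2}^4(y-y_i)$.
Let $H(y)$ be the polynomial of degree at most $2$ with $H(y_i)=f(P_i)$ for
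$i=2,3,4$. Then $f-H$ has order $e_i=q-\delta_i$ at these $P_i$. If
$\deg H\leq1$, then $f-H$ has the same poles as $f$, hence degree $d$, but it
has at least $e_2+e_3+e_4=2d+2-e_1>d$ zeros. So $H$ has degree $2$, with
leading coefficient $c$, say. Put $H_1=yH-cC$, of degree at most $2$, and
$$h=y+\frac{cC}{f-H}=\frac{yf-H_1}{f-H}.$$
The first expression shows that $h(P_i)=y_i$, with index $\delta_i$, for
$i=2,3,4$. The second shows that $h$ has a pole of order $\delta_1$ at
$\infty$. It also exhibits $h$ as the transform of $f$ by a matrix over $k[y]$
with determinant $-cC$, so $h$ is unramified at all other points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $p$ be odd. For $q=p$, the even vector $(p,p,p-1,p-1)$ gives $(2,2,1,1)$,
the type of $x^2$. For $q=p^2$, the vector $(1,1,1,1)$ gives
$\delta=(2,2,p-1,p+1)$, the type of $x^{p+1}+x^{p-1}$. For $q\geq p^3$ we have
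$q\geq2\max_ie_i$, and $d=2p^2-p-1\geq p^2+2$. So the type is admissible.

If a map existed, Lemmas \ref{etale} and \ref{frob} would give $h$ of type
$\delta$ with $h(P_i)=P_i^{p^2}$. Normalize so that $P_1=1$, $P_3=0$ and
$P_4=\infty$. Then $h$ is a polynomial of degree $p+1$, and $h'$ is a constant
multiple of $(x-1)(x-P_2)x^{p-2}$. A derivative has no $x^{p-1}$ term, so
$P_2=-1$. Therefore $h(P_i)=P_i^p$ for $i\leq3$. Now $h-x^p$ has degree $p+1$
and at least $2+2+(p-1)$ zeros, a contradiction.

Let $p=2$. Condition $(A_2)$ is vacuous. For $q=4$, the vector $(5,3,3,3)$
gives the type $(1,1,1,1)$. For $q=16$, the vector $(1,1,1,1)$ gives
$\delta=(3,3,3,5)$, which occurs by \eqref{fours}. Every term of $(A_8)$ is at
least $2$, every term of $(A_{32})$ is at least $10$, and $d=27\geq19$. So the
type is admissible.

If a map existed, we would get $h$ of type $\delta$ and degree $6$, with
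$h(P_i)=P_i^{16}$. Normalize the points as before. Lemma \ref{frob} applies to
$h$ with $q=4$, after reordering, and gives an automorphism of $\P^1$ sending
each $P_i$ to $P_i^4$. It fixes $0,1,\infty$, so $P_2\in\F_4$, and
$h(P_i)=P_i^4$ for all $i$. Now $h-x^4$ has the same poles as $h$, hence
degree $6$, but it has at least $9$ zeros.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ss}]
For $q=p$, the even vector $(m,m,m+1,3m+1)$ gives $(2,3,2,1)$, the type of a
general cubic polynomial. Each $e_i$ is at distance more than $pm$ from every
multiple of $p^2$, and $4pm\geq p^2-2$, so $(A_{p^2})$ holds. Finally,
$\max_ie_i=e_4=d\leq p^3/2$. So the type is admissible.

Since $e_4=d$, a map of this type may be taken to be a monic polynomial $f$
with $P_2=-1$ and $P_3=0$. Its derivative is
$$(x-P_1)(x+1)^2x^{p-3}\prod_{i=1}^3(x-P_i)^{pm},$$
and exactness forces $P_1=2$. Put $y=x^p$, $y_i=P_i^p=P_i$, $C=y(y+1)(y-2)$
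and $G=C^m$. Let $u$ be a polynomial of degree $p+1$ with
$u'=(x-2)(x+1)^2x^{p-3}$, and put $u_i=u(P_i)$. The candidates for $f$ are
exactly the polynomials
$$f=u(x)G(y)+H(y),\qquad\deg H\leq3m+1.$$

In the expression $f=(u-u_i)G+(u_iG+H)$, the first term has order $e_i$ at
$P_i$, and $pm<e_i<p(m+1)$. So $f$ has index $e_i$ there if and only if
$u_iG+H$ is constant modulo $(y-y_i)^{m+1}$. As $m<p$, this says that
$(y-y_i)^m$ divides $u_iG'+H'$, with derivatives now taken in $y$. The three
conditions together are equivalent to
$$H'=cG-m\sum_{j=1}^3u_j\frac{G}{y-y_j}\qquad\text{for some }c\in k.$$
The right side has degree at most $3m<2p-1$, so $H$ exists if and only if the
coefficient of $y^{p-1}$ on the right vanishes. Let $A$ and $A_j$ be the
coefficients of $y^{p-1}$ in $G$ and $G/(y-y_j)$. We have shown that a map
exists if and only if
\begin{equation}\label{hasse}
cA=m\sum_ju_jA_j\qquad\text{for some }c\in k.
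\end{equation}
The curve $v^2=C(y)$ is ordinary if and only if $A\neq0$
\cite[Thm.\ V.4.1]{si}, and in that case \eqref{hasse} can be solved.

Suppose that $A=0$ and that \eqref{hasse} holds, so $\sum_ju_jA_j=0$. Since
$G'$ and $(yG)'$ have no $y^{p-1}$ term, we also have
$\sum_jA_j=\sum_jy_jA_j=0$. The vectors $(1)_j$, $(y_j)_j$ and $(u_j)_j$ are
independent, for otherwise some $u-\alpha x^p-\beta$ would have degree $p+1$
and at least $2+3+(p-2)$ zeros. Hence all $A_j$ vanish. As $C$ and the
$C/(y-y_j)$ span the polynomials of degree at most $3$, the coefficients of
$y^{p-4},\dots,y^{p-1}$ in $C^{m-1}$ vanish.

Write $S=(y+1)(y-2)$ and $S^{m-1}=\sum_jc_jy^j$. We have just seen that
$c_{m-2}=c_{m-1}=0$. The identity $S\cdot(S^{m-1})'=(m-1)S'S^{m-1}$ expresses
$2(j+1)c_{j+1}$ as a linear combination of $c_j$ and $c_{j-1}$. So $c_j=0$ for
$m-2\leq j<p$, which contradicts $c_{2m-2}=1$.
\end{proof}

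\section{Further results and discussion}

We close with two comments on the types which Theorem \ref{main} leaves
undecided. The first is that no elementary criterion, uniform in $p$, can
decide them.

\begin{cor}\label{no-criterion}
Consider the types with $r=4$ and $e_i<3p^2/2$. The existence of a map is not
equivalent to any fixed finite Boolean combination of polynomial inequalities
in $p,e_1,\dots,e_4$ and polynomial congruences to fixed moduli.
\end{cor}

\begin{proof}
The types of Theorem \ref{ss} lie in this range, and their entries are
polynomials in $p$. On them, such a criterion would depend for large $p$ only
on the class of $p$ modulo a fixed integer. So the set of primes where it
fails would be finite or of positive density. The curve of Theorem \ref{ss}
has $j$-invariant $2^67^3/3^2$, which is not an integer, so it has no complex
multiplication. Its supersingular primes therefore have density zero, by Serre
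\cite{se}. There are infinitely many of them, by Elkies \cite{el}.
\end{proof}

The second is that the undecided types are rare when $p$ is large. Fix $r$ and
$M$, and consider the types with all $e_i<p^M$. Suppose such a type is
admissible and critical at $q$. As in the proof of Theorem \ref{bounded}, some
$e_j$ exceeds $q$, so $q<p^M$. Inequality \eqref{room} gives $g<r$, that is,
$p-r<\sum_ia_i\leq p-2$. Each $a_i$ is either the base-$p$ digit of $e_i$ in
the place $q$, or $p-1$ minus that digit. So these $r$ digits satisfy one of
at most $r2^r$ linear equations. It follows that Proposition \ref{necessary}
and Theorem \ref{noncritical} decide existence for all but a proportion
$O(1/p)$ of these types, as $p\to\infty$.

\end{document}
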